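\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{opques}[thm]{Open Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lr}{\leftrightarrow}

\begin{document}

\title{Recursive Percolation on Critical Planar Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take critical bond percolation on the square lattice, and then give every pair of
neighbouring sites in the same cluster a new bond with probability $s$. This is the
first step of the `recursive percolation' of Liu, Deng and Jacobsen.

Since a large critical cluster is held together by single bonds, it is natural to
guess that the new clusters are small for every $s<1$. Simulations indicate instead a
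threshold near $0.655$. We prove that the threshold lies strictly between $1/2$ and
$1$, and that at and above it the new bonds have the box-crossing property. We also
show that the subgraph of $\Z^2$ induced by the sites of Kesten's incipient infinite
cluster has critical probability less than $1$, and that polynomially many of its
edges must be removed to separate a large box from infinity. We end with some
extensions and open problems.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Consider two successive rounds of percolation on the square lattice. (Precise
definitions are given in Section 1.2.) The first round is ordinary bond percolation at
its critical value $1/2$. We then forget which edges were open and remember only the
partition of the sites into clusters. In the second round, each edge whose endpoints
lie in the same cluster receives a bond with probability $s$. The new clusters are
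subsets of the old ones, and for $s=1$ the two partitions coincide.

This model was introduced in the physics literature by Liu, Deng and Jacobsen
\cite{LDJ}. At first sight it should have no phase transition:

\smallskip\noindent
``A large critical cluster contains many edges whose removal splits it into two large
pieces. If $s<1$, some of these edges get no bond in the second round. This happens on
every scale, so nothing large survives.''

\smallskip\noindent
This agrees with the usual picture of critical clusters as finitely ramified objects
\cite{Con,GAMK}. The simulations in \cite{LDJ} contradict it. They show a threshold at
$s\approx 0.655$, where the new clusters look critical again, so that the construction
can be repeated. What the reasoning overlooks is that the two pieces may also touch
along edges which were closed in the first round, and these edges are available in the
second. The question is whether there are always enough of them. As far as we know,
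there has been no proof that the threshold differs from $1$.

We give such a proof, and show that the model at its threshold is critical in the sense
of box crossings. We also show that filling in the closed edges changes the geometry of
a critical cluster drastically: cuts consisting of one edge give way to cuts of
polynomial size. Our results concern the first step of the recursion only. The later
steps, and the exponents measured in \cite{LDJ}, remain open (see Section 4.3).

The closest earlier work is on self-destructive percolation. Van den Berg and Brouwer
\cite{BB} conjectured that in the plane, after a barely supercritical infinite cluster
has been removed, a small sprinkling does not restore percolation. This was proved by
Kiss, Manolescu and Sidoravicius \cite{KMS}. They observed that an isolated place where
a path gets through a critical cluster is surrounded by six arms, up to a bounded number
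of defects, and they summed over all arrangements of such places. That observation is
also the basis of our proof. We replace the summation by an inequality between two
consecutive scales (Proposition \ref{key}), which in addition keeps track of the size of
a cut. A polynomial bound with a fixed cost per passage, as in \cite{KMS}, forces only
logarithmically many passages. Our inequality forces polynomially many.

\subsection{Formal statement of the problems}

We write $|\cdot|$ for the maximum norm on $\Z^2$ and $O$ for the origin. Let
\[
B(z,r)=\{x:|x-z|\le r\},\qquad A(z;a,b)=\{x:a\le|x-z|\le b\},
\]
and $\partial B(z,r)=\{x:|x-z|=r\}$. We omit $z$ when $z=O$. A \emph{box} is a set
$B(z,r)$. An edge is \emph{in} a set of sites if both its endpoints belong to the set,
and \emph{touches} the set if at least one does. The words `connected' and `component',
applied to a set of sites, refer to all lattice edges in that set, whatever their state.

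Let $\omega$ be bond percolation in which each edge is \emph{open} with probability
$1/2$. Unless stated otherwise, the word `cluster' and the symbol $\lr$ refer to
$\omega$. Independently of $\omega$ and of each other, the edges are \emph{kept} with
probability $s$ and \emph{erased} otherwise. The joint law is $P_s$, or simply $P$ for
events which involve $\omega$ only. The second round is the configuration
\[
\eta=\{\text{kept edges } xy \text{ with } x\lr y\}.
\]
Put
\[
\pi(n)=P(O\lr\partial B(n)),\qquad
\theta_s(n)=P_s(\text{an $\eta$-path joins $O$ to }\partial B(n)).
\]
Then $\theta_s(n)\le\theta_1(n)=\pi(n)$, so $\eta$ never has an infinite cluster. The
threshold is therefore defined by
\[
s_c=\sup\{s:\ \theta_s(n)\text{ decays exponentially in }n\}.
\]

\begin{prob}\label{p1}
Is $s_c<1$? If so, does $\eta$ have crossings on all scales at $s=s_c$?
\end{prob}

There is a version of this question with a true infinite cluster. Kesten \cite{K86}
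proved that $P(\,\cdot\mid O\lr\partial B(n))$ converges weakly to a measure $\nu$.
Under $\nu$ the cluster $\mathcal C$ of $O$ is infinite; it is called the incipient
infinite cluster. Let $G$ be the graph formed by the sites of $\mathcal C$ and
\emph{all} lattice edges in $\mathcal C$, and let $p_c(G)$ be its critical probability
for bond percolation.

\begin{prob}\label{p2}
Is $p_c(G)<1$ for $\nu$-almost every $\omega$?
\end{prob}

Apart from textbook material (the Harris inequality, RSW estimates, and exponential
decay below $1/2$; see \cite{Gr}) we use three known results.

\medskip\noindent
\textbf{One arm} \cite{K86}. We have $\pi(n)\ge c/n$, and for each integer $M\geq 2$
there is a $C_M$ such that
\begin{equation}\label{qm}
\pi(r)\,P(\partial B(Mr)\lr\partial B(n))\le C_M\,\pi(n),\qquad r\ge1,\ n\ge Mr.
\end{equation}
In particular $\pi(r)\le C_M\pi(Mr)$.

\medskip\noindent
\textbf{Six arms.} An open arm of an annulus is an open path crossing it, and a closed
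arm is a dual path crossing it through closed edges only. There are $\alpha>0$ and
$C_1\ge1$ such that, for $1\le a<b$,
\begin{equation}\label{six}
P\left(\begin{array}{c}
A(a,b)\text{ has six edge-disjoint arms, in the cyclic order}\\
\text{open, closed, closed, open, closed, closed}
\end{array}\right)\le C_1\Big(\frac ab\Big)^{2+\alpha}.
\end{equation}
This is the standard combination of the five-arm bound $C(a/b)^2$ (see \cite{KSZ},
\cite[Section 5.2]{No} and, for bond percolation on $\Z^2$, the appendix of \cite{SS})
with Reimer's inequality \cite{Re} and the polynomial decay of one closed arm.

\medskip\noindent
\textbf{General RSW theorem} \cite{KT}. Let $H(m,n)$ be the event that
$[-m,m]\times[-n,n]$ is crossed from left to right. For each $\rho\ge1$ there is an
increasing homeomorphism $\psi_\rho$ of $[0,1]$ such that
\begin{equation}\label{rsw}
\mu(H(\rho n,n))\ge\psi_\rho\big(\mu(H(n,\rho n))\big),\qquad n\ge1,
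\end{equation}
for every positively associated bond percolation measure $\mu$ that is invariant under
the symmetries of $\Z^2$.

\medskip
Let $\nu_s$ be the product of $\nu$ and the law of the kept edges. If an event $E$
depends only on the edges in $A(r+1,Mr-1)$, then independence and \eqref{qm} give
\begin{equation}\label{cond}
P_s(E\mid O\lr\partial B(n))\le C_MP_s(E)\ \ (n\ge Mr),\qquad
\nu_s(E)\le C_MP_s(E).
\end{equation}
As an illustration, let $E$ be the event that $A(2r,3r)$ is crossed by edges that are
both open and kept. These edges have density $s/2$, so $\nu_s(E)\to0$ as $r\to\infty$
for every $s<1$. Hence the incipient infinite cluster, with its open edges only, has
critical probability $1$. For that graph the reasoning in Section 1.1 gives the right
answer.

\section{Statement of the main results}

\subsection{Tears, and a second critical value}

We first describe what can be seen inside a box when a large cluster is cut into two
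large parts. A \emph{tear} of a box $Q$ is a pair $(U,V)$ of disjoint subsets of $Q$
such that
\begin{itemize}
\item[(i)] $U\cup V$ is a union of clusters of the restriction of $\omega$ to $Q$, each
of which meets $\partial Q$;
\item[(ii)] every component of $U$, and every component of $V$, meets $\partial Q$.
\end{itemize}
The \emph{seam} of the tear is the set of all edges, open or closed, with one endpoint
in $U$ and the other in $V$. Note that a cluster in (i) may be divided between $U$ and
$V$.

Tears can be restricted. If $Q'\subset Q$ is a smaller box, then $(U\cap Q',V\cap Q')$
is a tear of $Q'$, as one sees by stopping the paths provided by (i) and (ii) when they
first meet $\partial Q'$. Its seam consists of those edges of the original seam that
are in $Q'$.

For $r\ge1$ and $m\in\{0,1,\dots,\infty\}$, let $T(z,r,m)$ be the event that $B(z,3r)$
has a tear whose seam contains an edge touching $B(z,r)$, has at most $m$ edges, and
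consists of erased edges only. This event depends only on the edges in $B(z,3r)$. Put
\[
u_s(r,m)=P_s(T(O,r,m)).
\]
This is non-increasing in $s$, and we define
\begin{equation}\label{shat}
\hat s_c=\inf\{s:\ \inf_r u_s(r,\infty)=0\}.
\end{equation}

\subsection{The main results}

Problems \ref{p1} and \ref{p2} both have an affirmative answer.

\begin{thm}\label{main}
We have $1/2<s_c<1$. For every integer $\rho\ge1$ there is a $c>0$ such that, for all
$s\ge s_c$ and $n\ge1$, we have $\theta_s(n)\ge c/n$ and
\[
c\le P_s(\eta\in H(\rho n,n))\le P_s(\eta\in H(n,\rho n))\le 1-c.
\]
\end{thm}

\begin{thm}\label{robust}
We have $\hat s_c<1$. Moreover:
\begin{itemize}
\item[(a)] for each $s>\hat s_c$ there is a $c>0$ with $\theta_s(n)\ge c\,\pi(n)$ for
all $n$;
\item[(b)] $p_c(G)\le\hat s_c$, $\nu$-almost surely.
\end{itemize}
\end{thm}

Say that a set $F$ of edges of $G$ \emph{encloses} $B(n)$ if, after $F$ is deleted from
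$G$, each site of $\mathcal C\cap B(n)$ lies in a finite component.

\begin{thm}\label{ramif}
There is a $\gamma>0$ such that, $\nu$-almost surely, for all sufficiently large $n$,
every set that encloses $B(n)$ has at least $n^\gamma$ edges.
\end{thm}

All three theorems depend on the following proposition, in which
$\lfloor\infty/2\rfloor$ means $\infty$.

\begin{prop}\label{key}
There are an integer $K\ge16$ and an $\varepsilon\in(0,1)$ such that, for all $s$, $r$
and $m$,
\[
u_s(r,\lfloor m/2\rfloor)\le\varepsilon\quad\Longrightarrow\quad
u_s(Kr,m)\le\tfrac12\,u_s(r,m).
\]
\end{prop}

\section{Proofs}

The idea of Proposition \ref{key} is as follows. Either the seam is seen in two distant
places, which costs two independent small tears, or it avoids a wide annulus, which
costs six arms. We begin with the second alternative.

\subsection{Annuli avoided by the seam}

Let $N(z;a,b)$ be the event that the restriction of $\omega$ to $A(z;a,b)$ has two
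distinct clusters which both cross the annulus and are not joined by any lattice edge.

\begin{lem}\label{apart}
For $1\le a<b$ we have $P(N(z;a,b))\le C_1(a/b)^{2+\alpha}$.
\end{lem}

\begin{proof}
Let $X$ and $Y$ be two such clusters, and take an open arm in each. These two arms
divide the annulus into two sectors. The edges in the annulus with exactly one endpoint
in $X$ are closed, and they separate the two arms. By duality they contain a closed arm
in each sector. The same holds for the edges with exactly one endpoint in $Y$. These two
sets of edges are disjoint, because no edge joins $X$ to $Y$. So the event in
\eqref{six} occurs around $z$.
\end{proof}

The two sides of a tear need not contain open paths across a given annulus. The next
lemma shows that, away from the seam, they almost do.

\begin{lem}\label{defect}
There is a constant $C_2$ with the following property. For all $z$ and all $a,k\ge1$
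there is an event $D(z;a,k)$, determined by $\omega$ on the edges in $A(z;a,2^ka)$,
such that
\[
P(D(z;a,k))\le C_2\,k^2\,2^{-(2+\alpha)k}.
\]
It occurs whenever a box $Q\supset B(z,2^ka)$ has a tear $(U,V)$ such that $U$ and $V$
both meet $B(z,a)$ and no edge of the seam is in $A(z;a,2^ka)$.
\end{lem}

\begin{proof}
We may take $z=O$. Write $b=2^ka$, and call the clusters of the restriction of $\omega$
to $A(a,b)$ \emph{local clusters}. Suppose that $(U,V)$ is a tear as in the statement.

Let $x\in U\cap A(a,b)$. By (i), the local cluster of $x$ is contained in $U\cup V$.
Since no edge of the seam is in the annulus, it is contained in $U$. Also by (i), there
is an open path from $x$ to $\partial Q$, so this local cluster meets $\partial B(a)$
or $\partial B(b)$. Finally, by (ii), $U$ meets $\partial B(t)$ for every integer
$t\in[a,b]$.

Let $t$ be the largest norm attained by a local cluster that is contained in $U$ and
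meets $\partial B(a)$. Then $U$ contains an open path from $\partial B(a)$ to
$\partial B(t)$. If $t<b$, take $x\in U\cap\partial B(t+1)$. Its local cluster cannot
meet $\partial B(a)$, so $U$ contains an open path from $\partial B(t+1)$ to
$\partial B(b)$. Define $i\in\{0,\dots,k-1\}$ by $2^ia\le t<2^{i+1}a$ if $t<b$, and put
$i=k-1$ if $t=b$. We have shown that $U$ contains an open crossing of
$A(2^la,2^{l'}a)$ whenever $0\le l<l'\le k$ and $i\notin[l,l')$. In the same way we
find an index $i'$ for $V$.

The set $\{0,\dots,k-1\}\setminus\{i,i'\}$ consists of at most three maximal intervals
$[l,l')$, of total length at least $k-2$. For each of them, $A(2^la,2^{l'}a)$ has a
crossing cluster inside $U$ and another inside $V$. An edge joining these two clusters
would belong to the seam, so there is none, and $N(O;2^la,2^{l'}a)$ occurs.

Define $D(O;a,k)$ to be the event that, for some pair $(i,i')$, the event $N$ occurs in
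the annulus of each maximal interval. For a fixed pair these annuli are disjoint. Hence
Lemma \ref{apart} gives
\[
P(D(O;a,k))\le k^2\,C_1^3\,2^{-(2+\alpha)(k-2)}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Take $K=2^{k+3}$, where $k\ge1$ is so large that
\begin{equation}\label{choice}
(2K+1)^2\,C_2\,k^2\,2^{-(2+\alpha)k}\le\tfrac14.
\end{equation}
This is possible because $\alpha>0$.

Suppose that $T(O,Kr,m)$ occurs, and let $(U,V)$ be a tear of $B(3Kr)$ as in the
definition of that event. Some edge of its seam has an endpoint $x\in B(Kr)$. Choose
$z\in r\Z^2\cap B(Kr)$ with $|x-z|\le r$; there are $(2K+1)^2$ possible values of $z$.
By restricting the tear to $B(z,3r)$ we see that $T(z,r,m)$ occurs. We now distinguish
two cases.

\smallskip
\emph{Case 1: no edge of the seam is in $A(z;8r,Kr)$.} Both $U$ and $V$ meet
$B(z,r+1)$, and $B(z,Kr)\subset B(3Kr)$. So $D(z;8r,k)$ occurs, by Lemma \ref{defect}.
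This event is independent of $T(z,r,m)$. Summing over $z$ and using \eqref{choice}, we
find that this case has probability at most $u_s(r,m)/4$.

\smallskip
\emph{Case 2: some edge of the seam is in $A(z;8r,Kr)$.} Let $x'$ be one of its
endpoints, and choose $z'\in r\Z^2$ with $|x'-z'|\le r$. Then
\[
7r\le|z'-z|\le(K+1)r,
\]
so the boxes $B(z,3r)$ and $B(z',3r)$ are disjoint and contained in $B(3Kr)$. Restrict
the tear to each of them. The two restricted seams are disjoint, so one of them has at
most $\lfloor m/2\rfloor$ edges. Hence
\[
T(z,r,m)\cap T(z',r,\lfloor m/2\rfloor)\quad\text{or}\quad
T(z,r,\lfloor m/2\rfloor)\cap T(z',r,m)
\]
occurs. There are at most $(2K+3)^4$ pairs $(z,z')$, and events in disjoint boxes are
independent.

\smallskip
Adding the two cases gives
\[
u_s(Kr,m)\le u_s(r,m)\Big[\tfrac14+2(2K+3)^4\,u_s(r,\lfloor m/2\rfloor)\Big].
\]
The proposition follows with $\varepsilon=1/(8(2K+3)^4)$.\qed

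\subsection{Proofs of Theorems \ref{robust} and \ref{ramif}}

From now on $K$ and $\varepsilon$ are as in Proposition \ref{key}. Let $E(r,m)$ be the
union of the events $T(z,r,m)$ over all $z\in r\Z^2$ with $7r\le|z|\le9Kr$. It depends
only on the edges in $A(4r,10Kr)$. By \eqref{cond} with $M=11K$, there is a constant
$C_3$ such that, for $n\ge11Kr$,
\begin{equation}\label{Ebound}
P_s(E(r,m)\mid O\lr\partial B(n))\le C_3u_s(r,m),\qquad
\nu_s(E(r,m))\le C_3u_s(r,m).
\end{equation}
The following deterministic lemma turns a cut of the cluster $\mathcal C$ of $O$,
finite or infinite, into one of these events.

\begin{lem}\label{cut}
Let $\mathcal C$ be the disjoint union of $U$ and $V$, where $U$ is connected and
contains $O$. Suppose that there are at most $m$ edges between $U$ and $V$, all erased,
and that one of them has an endpoint $x$ with $8r\le|x|<8Kr$. Suppose also that every
component of $V$ has a site outside $B(10Kr)$. Then $E(r,m)$ occurs.
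\end{lem}

\begin{proof}
Choose $z\in r\Z^2$ with $|x-z|\le r$, and let $Q=B(z,3r)$. Then $7r\le|z|\le9Kr$,
$O\notin Q$ and $Q\subset B(10Kr)$. Each site of $\mathcal C\cap Q$ has an open path to
$O$, and this path leaves $Q$. So $(U\cap Q,V\cap Q)$ satisfies (i). Each site of
$U\cap Q$ is joined to $O$ inside $U$, and each site of $V\cap Q$ is joined to the
complement of $B(10Kr)$ inside $V$. So (ii) holds as well, and $T(z,r,m)$ occurs.
\end{proof}

For the infinite cluster we use it in the following form.

\begin{lem}\label{encl}
Let $\mathcal C$ be infinite, let $r_0\ge1$ and $n\ge8r_0$, and put $r_j=K^jr_0$. If a
set $F$ of at most $m$ erased edges encloses $B(n)$, then $E(r_j,m)$ occurs for some
$j\ge0$ with $r_j>n/(8K)$.
\end{lem}

\begin{proof}
Let $S$ be the set of sites that can be reached from $\mathcal C\cap B(n)$ in $G$
without using $F$. It is finite. Let $V_0$ be the union of the infinite components of
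$\mathcal C\setminus S$; it is non-empty because $G$ is infinite, connected and locally
finite. Let $U$ be the component of $O$ in $\mathcal C\setminus V_0$, and put
$V=\mathcal C\setminus U$.

Every component of $V$ is infinite. Indeed, a path in $G$ from a site of
$V\setminus V_0$ to $V_0$, stopped when it first reaches $V_0$, cannot meet $U$.

Let $yx$ be an edge with $y\in U$ and $x\in V$; at least one such edge exists. By the
definition of $U$ we have $x\in V_0$, and then $y\in S$ by the definition of $V_0$.
Since $x\notin S$, the edge belongs to $F$ and $|x|>n$. Now apply Lemma \ref{cut} with
$r=r_j$, where $j$ is determined by $8r_j\le|x|<8Kr_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{robust}]
Iterating Proposition \ref{key} with $m=\infty$ shows that
\begin{equation}\label{iter}
u_s(r_0,\infty)\le\varepsilon\quad\Longrightarrow\quad
u_s(K^jr_0,\infty)\le2^{-j}u_s(r_0,\infty)\ \text{ for all }j\ge0.
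\end{equation}
On $T(O,1,\infty)$, one of the $24$ edges touching $B(1)$ is erased. So
$u_s(1,\infty)\le24(1-s)$, and \eqref{iter} gives $\hat s_c\le1-\varepsilon/24<1$.

Fix $s>\hat s_c$. Choose $r_0$ with
$u_s(r_0,\infty)\le\min\{\varepsilon,1/(4C_3)\}$, and put $r_j=K^jr_0$. By
\eqref{iter},
\begin{equation}\label{sum}
\sum_{j\ge0}C_3\,u_s(r_j,\infty)\le\tfrac12.
\end{equation}

(a) Let $n\ge1$. Let $J$ be the event that all edges touching $B(8r_0)$ are kept, and
let $L=\{O\lr\partial B(2Kn)\}$. Suppose that $J\cap L$ occurs, but that the
$\eta$-cluster $S$ of $O$ does not reach $\partial B(n)$. Let $V$ be the union of the
components of $\mathcal C\setminus S$ that meet $\partial B(2Kn)$, and let
$U=\mathcal C\setminus V$. Then $V$ is non-empty. The set $U$ is connected, because
every component of $\mathcal C\setminus S$ is adjacent to $S$.

Each edge between $U$ and $V$ has an endpoint $x\in S$, while its other endpoint is in
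$\mathcal C\setminus S$. It is therefore erased, and $J$ implies that $8r_0<|x|<n$. By
Lemma \ref{cut}, $E(r_j,\infty)$ occurs for some $j$ with $8r_j\le n$.

For given $\omega$, the events $E(r_j,\infty)$ are decreasing in the set of kept edges,
so conditioning on $J$ does not make them more likely. By \eqref{Ebound} and
\eqref{sum}, the conditional probability given $J\cap L$ that one of them occurs with
$8r_j\le n$ is at most $1/2$. Hence
\[
\theta_s(n)\ge\tfrac12\,P_s(J)\,\pi(2Kn),
\]
and (a) follows from \eqref{qm}.

(b) By \eqref{Ebound}, \eqref{sum} and the Borel--Cantelli lemma, $\nu_s$-almost surely
only finitely many of the events $E(r_j,\infty)$ occur. If the kept edges of $G$ formed
no infinite component, the erased edges of $G$ would enclose $B(n)$ for every $n$. By
Lemma \ref{encl}, infinitely many of these events would then occur. So $p_c(G)\le s$
almost surely, and we let $s\downarrow\hat s_c$ along a sequence.
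\end{proof}

\begin{proof}[Proof of Theorem \ref{ramif}]
Take $s=0$, so that all edges are erased. Write $v(j,i)=u_0(K^j,2^i-1)$. Since
$\lfloor(2^{i+1}-1)/2\rfloor=2^i-1$, Proposition \ref{key} says that
\begin{equation}\label{vrec}
v(j,i)\le\varepsilon\quad\Longrightarrow\quad v(j+1,i+1)\le\tfrac12\,v(j,i+1).
\end{equation}
Fix an integer $t$ with $2^{-t}\le\varepsilon$. We claim that, for all $i\ge0$,
\begin{equation}\label{claim}
v(j,i+1)\le2^{-(j-it)},\qquad j\ge it.
\end{equation}
Because $v(it,i+1)\le1$, this follows from \eqref{vrec} once we know that
$v(j,i)\le\varepsilon$ for all $j\ge it$. For $i=0$ that is true because $v(j,0)=0$.
For $i\ge1$ it follows from \eqref{claim} with $i-1$ in place of $i$. So the claim
holds by induction.

Now take $i=\lfloor j/(2t)\rfloor$ and $m_j=2^{i+1}-1$. Then \eqref{claim} gives
$u_0(K^j,m_j)\le2^{-j/2}$. By \eqref{Ebound} and the Borel--Cantelli lemma, almost
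surely $E(K^j,m_j)$ fails for all large $j$.

If $F$ encloses $B(n)$, with $n\ge8$, then Lemma \ref{encl} with $r_0=1$ shows that
$E(K^j,|F|)$ occurs for some $j$ with $K^j>n/(8K)$. For large $n$ this forces
\[
|F|\ge m_j+1\ge2^{j/(2t)}\ge\Big(\frac n{8K}\Big)^{\log2/(2t\log K)}.
\]
So any positive $\gamma<\log2/(2t\log K)$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Theorem \ref{robust}(a) and the bound $\pi(n)\ge c/n$ give $s_c\le\hat s_c<1$.

Next we show that $s_c>1/2$. Call a site even if the sum of its coordinates is even.
Each edge has exactly one even endpoint. The even sites are isolated in $\omega$
independently, each with probability $1/16$, and no edge of $\eta$ touches an isolated
site. Give each edge an independent mark with probability $\kappa=(15/16)^{1/4}$. We can
couple the marks with $\omega$ so that an even site is non-isolated exactly when all its
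four edges are marked. Then every edge of $\eta$ is kept and marked, so $\eta$ is
dominated by ordinary percolation with parameter $\kappa s$. Hence
$s_c\ge1/(2\kappa)>1/2$.

For the behaviour at $s\ge s_c$ we use a finite-size criterion of the usual kind. Since
$\eta$ is not a local function of $\omega$, we apply it to a local substitute. Let
$W(z,n)$ be the event that $B(z,2n)$ contains a path of kept edges from $B(z,n)$ to
$\partial B(z,2n)$, each site of which has an open path to $\partial B(z,4n)$. This
event is increasing in both the open and the kept edges, and depends only on the edges
in $B(z,4n)$.

Suppose that an $\eta$-path joins $O$ to $\partial B(R)$, where $R>8n$. All its sites
lie in one cluster of $\omega$, and it is not contained in any box of radius $4n$. So
$W(z,n)$ occurs for every $z\in n\Z^2$ such that the path meets $B(z,n)$. These sites
$z$ contain a path in $n\Z^2$, with diagonal steps allowed, from $O$ to distance at
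least $R-n$. Events $W(z,n)$ whose centres are more than $8n$ apart are independent. A
count of paths therefore gives an absolute constant $c_0>0$ such that $\theta_s$ decays
exponentially whenever $s$ belongs to
\[
I=\{s\in[0,1]:\ P_s(W(O,n))<c_0\text{ for some }n\}.
\]
Each $P_s(W(O,n))$ is a non-decreasing polynomial in $s$. So $I$ is an interval
containing $0$, and it is open in $[0,1]$.

Now let $s\notin I$. By RSW and the Harris inequality there is an absolute constant
$c_1>0$ such that, for every $n$, with probability at least $c_1$ the event $W(O,n)$
occurs and $A(2n+1,4n)$ contains an open circuit around $O$. In that case every site of
the path in the definition of $W(O,n)$ has an open connection to the circuit, so the
path is an $\eta$-path. Thus
\begin{equation}\label{ann}
P_s(\text{an $\eta$-path crosses }A(n,2n))\ge c_1,\qquad n\ge1.
\end{equation}
A union bound over the $8n$ sites of $\partial B(n)$ gives $\theta_s(n)\ge c_1/(8n)$.
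It follows that $I=[0,s_c)$, and that \eqref{ann} holds for all $s\ge s_c$, including
$s_c$ itself.

A crossing of $A(2n,4n)$ crosses one of four $2n\times8n$ rectangles in the short
direction. Hence $P_s(\eta\in H(n,\rho n))\ge c_1/4$ for all $\rho\ge4$. The law of
$\eta$ has all the symmetries of the lattice. It is positively associated, because
$\eta$ is an increasing function of independent variables. So \eqref{rsw} gives the
required lower bound for $\rho\ge4$, and therefore for all $\rho$.

Finally, by RSW, with probability bounded away from $0$ uniformly in $n$ there is a
closed dual circuit of $\omega$ which separates the left side of
$[-n,n]\times[-\rho n,\rho n]$ from its right side. Then no cluster of $\omega$ meets
both sides, and neither does any $\eta$-path. This gives the upper bound.\qed

\section{Discussion and modified models}

\subsection{A supercritical first round}

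Let the first round have parameter $p>1/2$, and let $G_p$ be the subgraph of $\Z^2$
induced by the sites of the infinite cluster. With its open edges only, this cluster has
critical probability $1/(2p)$, which tends to $1$ as $p\downarrow1/2$. For $G_p$ we have
instead the following counterpart of the theorem in \cite{KMS}.

\begin{thm}
There is an $s_0<1$ such that, for every $p>1/2$, almost surely $p_c(G_p)\le s_0$.
\end{thm}

\begin{proof}
Let $\xi=\xi(p)$ be the correlation length. We use two facts from near-critical
percolation \cite{K87}, \cite[Sections 6 and 7.4]{No}, with constants that do not depend
on $p$. First, \eqref{six} holds for $b\le\xi$. Second, $A(b/2,b)$ has a closed arm with
probability at most $Ce^{-cb/\xi}$.

Let $b>4a$ and $l=\min\{\xi,b/4\}$, and ignore integer parts. If $l\le a$, then
$\xi\le a$, and the second fact bounds the probability in \eqref{six} by $Ce^{-cb/a}$.
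If $l>a$, the two facts and independence bound it by $C(a/l)^{2+\alpha}e^{-cb/\xi}$.
Both expressions are at most a constant times $(a/b)^{2+\alpha}$. So \eqref{six} holds
for all $a<b$, uniformly in $p>1/2$.

Consequently Proposition \ref{key} holds with $K$ and $\varepsilon$ independent of $p$.
For $s_0=1-\varepsilon/24$, \eqref{iter} shows that the probabilities of the events
$E(K^j,\infty)$ are summable. By Lemma \ref{encl}, almost surely on the event that $O$
is in the infinite cluster, the kept edges of $G_p$ form an infinite component. The same
holds with any other site in place of $O$.
\end{proof}

\subsection{Ising and Potts models in the second round}

The second round need not be independent percolation. For $q\ge1$, the random-cluster
model with parameters $(s,q)$ is dominated by percolation with parameter $s$, and
dominates percolation with parameter $s/(s+q(1-s))$. Moreover, the $q$-state Potts model
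has more than one Gibbs state exactly when the corresponding wired random-cluster model
percolates (see \cite{Gr2}). So Theorem \ref{robust}(b) and the illustration after
\eqref{cond} give the following.

\begin{cor}
Let $q\ge2$ be an integer. For $\nu$-almost every $\omega$, the ferromagnetic $q$-state
Potts model on $G$ has more than one Gibbs state at all sufficiently low temperatures.
If only the open edges of $G$ carry an interaction, the Gibbs state is unique at every
positive temperature.
\end{cor}

\subsection{Further rounds and other dimensions}

By \eqref{iter}, the set in \eqref{shat} consists of those $s$ for which
$u_s(r,\infty)<\varepsilon$ for some $r$. It is therefore open. Since
$0<s_c\le\hat s_c$, we get
\[
u_{s_c}(r,\infty)\ge\varepsilon\qquad\text{for all }r.
\]
So at the threshold there are tears with an erased seam on every scale. This is
consistent with the finding in \cite{LDJ} that the second round has critical exponents
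of its own, but it does not prove it.

\begin{opques}
Is $s_c=\hat s_c$? Does $\theta_{s_c}(n)/\pi(n)$ decay like a power of $n$?
\end{opques}

In \cite{LDJ} a third round is then performed on the clusters of $\eta$ at $s=s_c$, and
so on, and each round appears to have a threshold below $1$. To treat the third round by
our method one would need Lemma \ref{apart} for $\eta$ in place of $\omega$, together
with a substitute for independence. We have proved neither.

The same phenomenon is reported in \cite{LDJ} for the cubic lattice. The proofs of
Proposition \ref{key} and of Theorems \ref{robust} and \ref{ramif} use the plane only
through Lemma \ref{apart}, the inequality \eqref{qm} and the existence of $\nu$. Guo, Li
and Zeng \cite{GLZ} have recently announced the last two for $\Z^3$. The missing
ingredient is the following.

\begin{opques}
For critical percolation on $\Z^3$, is there an $\alpha>0$ such that
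$P(N(O;a,b))\le C(a/b)^{3+\alpha}$ for all $a<b$?
\end{opques}

\end{document}
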